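# One spectrum for fractional Sturm–Liouville operators: uniqueness and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $-D^\alpha u+qu=\lambda u$ on the unit interval, where $D^\alpha$ is the Caputo derivative of order $\alpha\in(1,2)$. Computations of Jin and Rundell suggest that, in contrast with the case $\alpha=2$, a single spectrum determines the potential $q$. We show that this is false for all $\alpha$ close to $2$: a generic Hölder potential lies on an isospectral manifold, whose dimension is finite but tends to infinity as $\alpha\uparrow2$. For $\alpha\le3/2$, one spectrum does determine $q$ within a ball whose radius tends to infinity as $\alpha\downarrow1$, and two spectra determine every bounded potential. The proofs treat $q$ as a rate of Poisson observation of a spectrally negative stable process and expand the characteristic function in scale functions.

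**Key words:** inverse spectral problem, Caputo derivative, scale functions, stable processes, Fredholm index.
**AMS 2020 Subject Classifications:** 34A55, 34A08, 60G52.

## 1 Introduction

This paper concerns the recovery of a real potential $q$ from the eigenvalues of
$$-D^\alpha u+qu=\lambda u\ \text{ on }(0,1),\qquad u(0)=u(1)=0. \tag{1.1}$$
For $\alpha=2$ the answer is classical. Two spectra determine $q$ (Borg [2]), while one spectrum leaves an infinite-dimensional manifold of potentials [12].

For the Caputo derivative of order $\alpha\in(1,2)$, Jin and Rundell [5] reconstructed smooth and discontinuous potentials numerically from the Dirichlet spectrum alone, with an accuracy that deteriorated as $\alpha$ approached $2$. The uniqueness suggested by these experiments was left open there and in the survey [6]. We know of no later proof or counterexample. The uniqueness theorems known to us for operators of non-integer order concern analytic coefficients [11] or convolution perturbations [4].

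We ask

1. whether the spectrum of (1.1) determines $q$, and
2. how much information is missing when it does not.

Our answers are as follows.

**(non-uniqueness)** For every $\alpha$ close enough to $2$, the answer to the first question is no, even for arbitrarily small continuous potentials.

**(uniqueness)** For $\alpha\le3/2$ the answer is yes for small potentials. It is yes in any prescribed ball of $L^\infty$ once $\alpha$ is close enough to $1$.

**(missing data)** For every $\alpha\in(1,2)$, finitely many further numbers identify a potential in a given Hölder ball. For $\alpha\le3/2$, a second spectrum identifies any bounded potential.

The starting point comes from the work of Avram, Pérez and Yamazaki [1] on Parisian reflection. They observe a spectrally negative Lévy process at Poisson rate $r$ while it is below a level. This raises the discount rate by $r$ in that region, and the resulting functions are written, with identities of Loeffen, Renaud and Zhou [10], as Volterra perturbations of the ordinary scale functions. For a stable process, one of these functions is exactly the solution of the equation in (1.1) with a step potential. We use the same identity with a general rate, as Li and Palmowski [9] do for exit problems. The excursion theory of [1] is not needed.

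The difficulty is that $D^\alpha$ is nonlocal, so the Wronskian arguments of the classical theory are unavailable. Instead, the scale function expansion shows that the characteristic function is essentially the Laplace transform of an explicit measure, and that the part of this measure on $[0,1)$ is equivalent to the spectrum (Theorem 4.1). This step is in the spirit of Simon's $A$-function [13]. The map from $q$ to that part of the measure is Fredholm. As in Krein's theory of Wiener–Hopf equations [7], its index is found by counting the zeros of one analytic function. There are no such zeros for $\alpha\le 3/2$, and arbitrarily many as $\alpha\uparrow2$.

Section 2 sets up the problem and recalls the scale functions. Section 3 states the results, and Section 4 gives the reduction. Section 5 computes the index and proves non-uniqueness. Section 6 proves the uniqueness theorems. One technical lemma is proved in the appendix.

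## 2 The eigenvalue problem and stable scale functions

Throughout, $\alpha\in(1,2)$ and $\beta:=\alpha-1$. Potentials are real, and $\bar q:=\int_0^1q$. Let $\mathcal X_0:=L^\infty(0,1)$. For $\gamma\in(0,1)$ let $\mathcal X_\gamma:=C^\gamma[0,1]$, with norm $\|f\|_\infty+[f]_\gamma$. A hat denotes the Laplace transform.

### 2.1 The eigenvalue problem

Let $I^\delta f(x):=\Gamma(\delta)^{-1}\int_0^x(x-y)^{\delta-1}f(y)\,dy$, and likewise for measures. This operator multiplies Laplace transforms by $\rho^{-\delta}$ and is injective on $L^1(0,b)$ for every $b$. Moreover $I^\beta$ is bounded from $L^\infty(0,1)$ to $C^\beta[0,1]$.

The Caputo derivative is $D^\alpha u=I^{2-\alpha}u''$. As usual, the equation in (1.1) is read in the integrated form $u=u(0)+u'(0)x+I^\alpha((q-\lambda)u)$. For $q\in L^\infty$ and $s\in\mathbb C$, let $u_q(\cdot,s)$ solve
$$u(x)=x+I^\alpha((q+s)u)(x), \tag{2.1}$$
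and put $\Delta_q(s):=u_q(1,s)$. By Picard iteration, $\Delta_q$ is entire and
$$|\Delta_q(s)|\le\sum_{n\ge0}\frac{(|s|+\|q\|_\infty)^n}{\Gamma(\alpha n+2)},$$
so its order is at most $1/\alpha<1$.

The eigenvalues of (1.1) are the zeros of $\lambda\mapsto\Delta_q(-\lambda)$, and we count them with their orders. Two potentials are *isospectral* if they have the same eigenvalues in this sense.

### 2.2 Scale functions

The spectrally negative stable process with Laplace exponent $\theta^\alpha$ has scale functions $W_s$, $Z_s$ and $\overline Z_s=\int_0^\cdot Z_s$ (see [8, Chapter 8]). Their Laplace transforms are
$$\frac1{\theta^\alpha-s},\qquad\frac{\theta^{\alpha-1}}{\theta^\alpha-s},\qquad\frac{\theta^{\alpha-2}}{\theta^\alpha-s}.$$
Applying $(1-sI^\alpha)^{-1}$ to (2.1) gives
$$u_q(x,s)=\overline Z_s(x)+\int_0^xW_s(x-y)\,q(y)\,u_q(y,s)\,dy. \tag{2.2}$$
For $q=r1_{(0,-a)}$ with $a<0$, this is the function $\overline Z^a_{s,r}(x+a)$ of [1].

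For $y>0$ put
$$P(y):=y^{2\alpha}+2y^\alpha\cos\pi\beta+1,\qquad c_0:=\frac{\alpha\sin\pi\beta}{\pi},\qquad p(y):=\frac{c_0y^\alpha}{P(y)},\qquad p_0(y):=\frac{p(y)}{y^2},$$
and let
$$k(t):=\int_0^\infty e^{-t(1+y)}p(y)\,dy,\qquad k_0(t):=\int_0^\infty e^{-t(1+y)}p_0(y)\,dy.$$
Let $s=\rho^\alpha$ with $\rho>0$. Fold the Laplace inversion contour onto the negative axis. The only pole crossed is $\theta=\rho$, and we obtain the standard representations
$$W_s(x)=\eta\,e^{\rho x}\big(1-k(\rho x)\big),\qquad \overline Z_s(x)=\frac{e^{\rho x}}{\alpha\rho}\big(1-k_0(\rho x)\big),\qquad \eta:=\frac{\rho^{-\beta}}{\alpha}. \tag{2.3}$$
Both functions vanish at $0$, so $p$ and $p_0$ are probability densities.

Let $\Lambda_0,\Lambda_1,\dots$ be independent, where $\Lambda_0-1$ has density $p_0$ and $\Lambda_j-1$ has density $p$ for $j\ge1$. Then
$$\mathbb E\Lambda_1^{-1}=\beta/2,\qquad \mathbb E\Lambda_0^{-1}=1-\beta/2. \tag{2.4}$$
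Indeed, $\hat k(\theta)=1/\theta-\alpha/((1+\theta)^\alpha-1)\to\beta/2$ as $\theta\downarrow0$. Also $p(1/y)=p(y)$, so $\Lambda_0^{-1}$ has the law of $1-\Lambda_1^{-1}$.

## 3 Main results

The results are governed by the function
$$m(w):=\mathbb E\Lambda_0^{-w},\qquad \operatorname{Re}w\ge0.$$
We shall see after (4.1) that it has finitely many zeros in $\operatorname{Re}w\ge1$. Call $\gamma\in(0,\beta)$ *admissible* if $m$ has no zero on the line $\operatorname{Re}w=1+\gamma$. All but finitely many $\gamma$ are admissible. Let $n(\alpha,\gamma)$ be the number of zeros in $\operatorname{Re}w>1+\gamma$, with multiplicity.

### 3.1 Non-uniqueness

**Theorem 3.1 (Isospectral manifolds).**

(i) *Let $\gamma$ be admissible. For every $q$ in an open dense subset of $\mathcal X_\gamma$, the potentials isospectral to $q$ form, near $q$, a submanifold of $\mathcal X_\gamma$ of finite dimension at least $n(\alpha,\gamma)-1$.*

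(ii) *As $\alpha\uparrow2$, $\ \inf_{\gamma}n(\alpha,\gamma)\to\infty$.*

Since $\mathcal X_\gamma$ is dense in $C[0,1]$, we obtain the following.

**Corollary 3.1.** *There is $\alpha_*<2$ such that, for every $\alpha\in(\alpha_*,2)$, each nonempty open subset of $C[0,1]$ contains a continuum of mutually isospectral potentials.*

### 3.2 Uniqueness

**Theorem 3.2 (One spectrum).** *Let $\alpha\in(1,3/2]$.*

(i) *There is $R(\alpha)>0$ such that isospectral $q_1,q_2\in L^\infty$ with $\|q_i-\bar q_i\|_\infty\le R(\alpha)$, $i=1,2$, are equal.*

(ii) *One can choose $R(\alpha)$ so that $R(\alpha)\to\infty$ as $\alpha\downarrow1$.*

(iii) *Every $q$ in an open dense subset of $L^\infty$ has a neighbourhood in which distinct potentials have distinct spectra.*

**Theorem 3.3 (One spectrum and finitely many moments).** *Let $\alpha\in(1,2)$ and $\gamma\in(0,1)$, or let $\alpha\le3/2$ and $\gamma=0$. For every $R$ there is $N$ with the following property. If $q_1,q_2$ are isospectral, have norm at most $R$ in $\mathcal X_\gamma$, and satisfy $\int_0^1x^j(q_1-q_2)\,dx=0$ for $0\le j\le N$, then $q_1=q_2$.*

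**Theorem 3.4 (Two spectra).** *Let $\alpha\in(1,3/2]$. A potential $q\in L^\infty$ is determined by the spectrum of (1.1) together with the spectrum for the boundary conditions $u'(0)=u(1)=0$.*

**Remark 3.1.** Three questions are not decided here. We do not locate the order in $(3/2,2)$ at which local uniqueness is first lost. We do not know whether $R(\alpha)=\infty$ is possible for some fixed $\alpha$. The potentials in Corollary 3.1 are Hölder continuous, and we do not claim that they can be taken smooth on $[0,1]$.

## 4 Reduction to an equation on the unit interval

In this section $\gamma\in[0,\beta)$. We write $y^\delta$ also for multiplication by that function, and we set $\mathcal Rf(y):=f(1-y)$. An operator $T$ is *causal* if, for each $b$, the restriction of $Tf$ to $(0,b)$ depends only on that of $f$.

### 4.1 Auxiliary results

For $\kappa\in L^1(1,\infty)$ define the Mellin convolution
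$$T_\kappa f(y):=\int_1^\infty f(y/t)\,\kappa(t)\,dt.$$
These operators commute, are causal, and have norm at most $\|\kappa\|_1$ on $\mathcal X_\gamma$. For a constant $b$, the operator $b+T_\kappa$ multiplies $y^z$ by its *symbol* $b+\int_1^\infty t^{-z}\kappa(t)\,dt$.

**Lemma 4.1.** *For $\delta\in[\beta,1]$, the operator $y^\delta T_\kappa$ is compact on $\mathcal X_\gamma$, with range in $C[0,1]$. Every product $T_\kappa\mathcal RT_{\kappa'}$ is compact.*

*Proof.* If $\kappa\in C_c^\infty(1,\infty)$, then $|y(T_\kappa f)'(y)|\le C\|f\|_\infty$. Hence $y^\delta T_\kappa$ is bounded from $L^\infty$ to the space of $\delta$-Hölder functions, which embeds compactly in $\mathcal X_\gamma$. Approximation of $\kappa$ in $L^1$ gives the first claim. For the second, write
$$T_\kappa\mathcal RT_{\kappa'}=T_\kappa\mathcal R\,(yT_{\kappa'})+(T_\kappa y)\,\mathcal RT_{\kappa'},$$
and note that $T_\kappa y=yT_{\kappa/t}$. ∎

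We shall need three particular Mellin convolutions:
$$A_0f(y):=\mathbb E[\Lambda_0^{-1}f(y/\Lambda_0)],\quad Af(y):=\mathbb E[\Lambda_1^{-1}f(y/\Lambda_1)],\quad A_*f(y):=\mathbb E f(y/\Lambda_0).$$
The next lemma is proved in the appendix.

**Lemma 4.2.** *Let $c:=\alpha/\Gamma(1-\beta)$. There are operators $K_0,K,K_*$ of the form $T_\kappa$ such that, with $M:=c+K_0$ and $M_*:=c+K_*$,*
$$A_0=I^\beta y^{-\beta}M,\qquad A=I^\beta y^{-\beta}K,\qquad A_*=I^\beta y^{-\beta}M_*.$$
*For $\beta\le1/2$ we have $\|K_0\|+\|K\|\le C\beta$ with an absolute constant $C$.*

Apply these identities to $y^z$ with $\operatorname{Re}z\ge0$. The symbols of $M$ and $M_*$ are found to be
$$\mu(z)=\frac{\Gamma(z+1)}{\Gamma(z+1-\beta)}\,m(z+1),\qquad \mu_*(z)=\frac{\Gamma(z+1)}{\Gamma(z+1-\beta)}\,m(z). \tag{4.1}$$
By the Riemann–Lebesgue lemma, $\mu(z)\to c$ as $|z|\to\infty$ in this half-plane. Therefore $m(w)\sim cw^{-\beta}$ as $|w|\to\infty$ in $\operatorname{Re}w\ge1$, and $m$ has finitely many zeros there.

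### 4.2 Key identities

Put $N_q(\rho):=\alpha\rho e^{-\rho}\Delta_q(\rho^\alpha)$. Iterating (2.2) and inserting (2.3) gives
$$N_q(\rho)=\sum_{n\ge0}\eta^n\int_{0<x_1<\dots<x_n<1}\big(1-k_0(\rho\ell_0)\big)\prod_{j=1}^n q(x_j)\big(1-k(\rho\ell_j)\big)\,dx. \tag{4.2}$$
Here $\ell_j:=x_{j+1}-x_j$, with $x_0=0$ and $x_{n+1}=1$. By analyticity, (4.2) holds for $\operatorname{Re}\rho>0$. In particular $N_q(\rho)\to1$ as $\rho\to+\infty$.

For $J\subset\{0,\dots,n\}$ define a signed measure on $[0,\infty)$ by
$$\nu_{n,J}(dy):=\int_{0<x_1<\dots<x_n<1}\ \prod_{j=1}^nq(x_j)\ \mathbb P\Big(\sum_{j\in J}\ell_j\Lambda_j\in dy\Big)\,dx.$$
Multiplying out the brackets in (4.2), we get
$$N_q=1-k_0+\eta\,\hat\nu_q,\qquad \nu_q:=\sum_{n\ge1}\alpha^{1-n}I^{(n-1)\beta}\sum_J(-1)^{|J|}\nu_{n,J}. \tag{4.3}$$

For potentials bounded by $R$, the total variation norms satisfy
$$\|\nu_{n,J}(q)\|\le\frac{R^n}{n!},\qquad\|\nu_{n,J}(q)-\nu_{n,J}(q')\|\le\frac{R^{n-1}\|q-q'\|_1}{(n-1)!}. \tag{4.4}$$
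Hence $\int e^{-y}|\nu_q|(dy)<\infty$.

For $J=\emptyset$ we have $\nu_{n,J}=\bar q^{\,n}\delta_0/n!$. For $J=\{0,\dots,n\}$ the measure is carried by $(1,\infty)$, because $\sum_j\ell_j=1$ and $\Lambda_j>1$. We call all other sets $J$ *proper*.

**Lemma 4.3.** *For proper $J$, the measure $\nu_{n,J}$ has a density $g_{n,J}(q)$ on $[0,1)$. This density is the diagonal of an $n$-linear map on $\mathcal X_\gamma$ of norm at most $4^{n-1}/(n-1)!$. If $\gamma=0$ and $J\neq\{0\}$, the bound may be multiplied by $\beta$.*

*Proof.* Let $r:=\sum_{j\in J}\ell_j$. Write $\ell_j=r\omega_j$ for $j\in J$ and $\ell_j=(1-r)\omega_j$ for $j\notin J$. Then $\omega$ ranges over a product of two simplices, of volume
$$v_{n,J}=\frac{1}{(|J|-1)!\,(n-|J|)!}\le\frac{2^{n-1}}{(n-1)!}.$$
For fixed $\omega$, each $x_j=x_j(r,\omega)$ is an affine map of $[0,1]$ into itself. Let $t\kappa_\omega(t)$ be the density of $\sum_{j\in J}\omega_j\Lambda_j$ on $(1,\infty)$. The change of variables gives
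$$g_{n,J}(q)=\int T_{\kappa_\omega}Q_\omega\,d\omega,\qquad Q_\omega(r):=r^{|J|-1}(1-r)^{n-|J|}\prod_{j=1}^nq(x_j(r,\omega)). \tag{4.5}$$
When $\gamma=0$ we use a bounded Borel version of $q$.

The space $\mathcal X_\gamma$ is a Banach algebra, in which $r$ and $1-r$ have norm at most $2$. Composition with $x_j(\cdot,\omega)$ does not increase norms, and $\|\kappa_\omega\|_1\le1$. This gives the first bound, also when the $n$ factors $q$ are different functions.

For the second bound, condition on the $\Lambda_j$ and integrate out the gaps $\ell_j$ with $j\notin J$. They contribute at most $1/(n-|J|)!$. The image of Lebesgue measure on $(0,\infty)^J$ under $\ell\mapsto\sum_J\ell_j\Lambda_j$ has density $y^{|J|-1}/((|J|-1)!\prod_J\Lambda_j)$. So the norm on $L^\infty$ is at most $v_{n,J}\prod_{j\in J}\mathbb E\Lambda_j^{-1}$, and (2.4) applies. ∎

We have $g_{1,\{0\}}(q)=A_0q$ and $g_{1,\{1\}}(q)=A\mathcal Rq$. Define
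$$H(q):=\sum_{n\ge2}\alpha^{1-n}I^{(n-2)\beta}\sum_{J\text{ proper}}(-1)^{|J|+1}g_{n,J}(q),$$
$$L:=M+K\mathcal R,\qquad F(q):=Lq+y^\beta H(q).$$
By Lemma 4.3, $F$ is an everywhere convergent power series on $\mathcal X_\gamma$. By Lemma 4.2,
$$\nu_q=e_{\bar q}-\big(I^\beta y^{-\beta}F(q)\big)\,dy\qquad\text{on }[0,1). \tag{4.6}$$
Here $e_{\bar q}$ collects the terms with $J=\emptyset$. It depends only on $\bar q$, and its atom at $0$ is $\bar q$.

**Lemma 4.4.** *There are linear operators $B(q_1,q_2)$ on $\mathcal X_\gamma$ such that*
$$F(q_1)-F(q_2)=(L+B(q_1,q_2))(q_1-q_2),\qquad F'(q)=L+B(q,q).$$
*For each $R$, the set $\{B(q_1,q_2)h:\|q_i\|\le R,\ \|h\|\le1\}$ is relatively compact in $\mathcal X_\gamma$ and consists of continuous functions. If $\|q_i\|\le R\le1$, then $\|B(q_1,q_2)\|\le C_{\alpha,\gamma}R$.*

*Proof.* Define $B$ by telescoping each multilinear term of $y^\beta H$. The norm bound follows from Lemma 4.3. The series converges uniformly on bounded sets, so compactness can be checked term by term.

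For $n\ge3$ it follows from the factor $I^\beta$. For $n=2$ we use (4.5). The map $\omega\mapsto\kappa_\omega\in L^1$ is bounded, and it is continuous in the interior of its domain. It can therefore be approximated in $L^1(d\omega;L^1)$ by maps with finitely many values. For such maps Lemma 4.1 applies. ∎

**Theorem 4.1.** *Two bounded potentials are isospectral if and only if $\bar q_1=\bar q_2$ and $F(q_1)=F(q_2)$.*

*Proof.* Suppose that they are isospectral. Since $\Delta_{q_1}$ and $\Delta_{q_2}$ have order less than one, Hadamard's theorem shows that they are proportional. They are equal because $N_{q_i}(\rho)\to1$. Hence $\nu_{q_1}=\nu_{q_2}$ by (4.3). The atoms at $0$ give $\bar q_1=\bar q_2$, and then (4.6) gives $F(q_1)=F(q_2)$.

Conversely, under these two equalities $\nu_{q_1}-\nu_{q_2}$ is carried by $[1,\infty)$. Its Laplace transform is $O(e^{-\operatorname{Re}\rho})$ for $\operatorname{Re}\rho\ge1$. By (4.3),
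$$\Delta_{q_1}(\rho^\alpha)-\Delta_{q_2}(\rho^\alpha)=O(|\rho|^{-\alpha}),\qquad\operatorname{Re}\rho\ge1.$$
Take $\arg\rho=\pm\pi/(2\alpha)$, which is allowed because $\alpha>1$. We see that $\Delta_{q_1}-\Delta_{q_2}$ tends to zero along the imaginary axis. Its order is less than one, so the Phragmén–Lindelöf theorem makes it bounded in both half-planes. By Liouville's theorem it vanishes. ∎

## 5 Proofs for the non-uniqueness results

### 5.1 The index

We use the Paley–Wiener theorem [3, Chapter 2, Theorem 4.1] in the following form. Suppose that $b\ne0$, that $\kappa\in L^1((1,\infty),t^{-\gamma}dt)$, and that $b+\int_1^\infty t^{-z}\kappa(t)\,dt$ has no zero in $\operatorname{Re}z\ge\gamma$. Then its reciprocal is a function of the same form.

**Lemma 5.1.** *If $\gamma$ is admissible, then $M$, $L$ and every $F'(q)$ are Fredholm of index $n(\alpha,\gamma)$ on $\mathcal X_\gamma$. If $m$ has no zero in $\operatorname{Re}w\ge1$, they are Fredholm of index $0$ on $L^\infty$.*

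*Proof.* We may complexify. In the second case $M$ is invertible by (4.1) and the Paley–Wiener theorem.

In the first case, $M$ multiplies constants by $\mu(0)\neq0$. So it suffices to study $M$ on $\mathcal X^0_\gamma:=\{f\in\mathcal X_\gamma:f(0)=0\}$, normed by $[f]_\gamma$. On this space $\|T_\kappa\|\le\int|\kappa|t^{-\gamma}dt$, and composition of operators corresponds to multiplication of symbols.

Suppose that a symbol $f(z)=b+\int t^{-z}\kappa\,dt$ vanishes at $\zeta$, where $\operatorname{Re}\zeta>\gamma$. Then $f(z)/(z-\zeta)$ is the symbol with kernel $-t^{\zeta-1}\int_t^\infty u^{-\zeta}\kappa(u)\,du$, which again lies in $L^1(t^{-\gamma}dt)$. Hence $f(z)(z+1)/(z-\zeta)$ is a symbol with the same constant $b$. Removing the zeros of $\mu$ in this way, we write $M$ as the product of an invertible operator and $n(\alpha,\gamma)$ operators with symbols $(z-\zeta)/(z+1)$. These are
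$$h\longmapsto h-\frac{1+\zeta}{y}\int_0^yh(x)\,dx.$$
Each has kernel spanned by $y^\zeta\in\mathcal X_\gamma^0$. Each is onto, since $g\in\mathcal X^0_\gamma$ is the image of
$$g(y)-(1+\zeta)\,y^\zeta\int_y^1x^{-1-\zeta}g(x)\,dx.$$
Here the last term is $O(y^\gamma)$ with derivative $O(y^{\gamma-1})$, so it lies in $\mathcal X_\gamma^0$. Thus $M$ has index $n(\alpha,\gamma)$.

In both cases $(K\mathcal R)^2$ is compact by Lemma 4.1. So $1+tK\mathcal R$ is Fredholm for every $t$, and its index is $0$ by continuity in $t$. Moreover
$$(1+c^{-1}K\mathcal R)M=L+c^{-1}K\mathcal RK_0,$$
and the last term is compact. This proves the claim for $L$, and Lemma 4.4 gives it for $F'(q)$. ∎

### 5.2 Proof of Theorem 3.1 (i)

By Theorem 4.1, the isospectral sets are the fibres of
$$\Phi:\mathcal X_\gamma\to\mathbb R\times\mathcal X_\gamma,\qquad\Phi(q):=(\bar q,F(q)).$$
Its derivative is Fredholm of index $n(\alpha,\gamma)-1$. Hence $d(q):=\dim\ker\Phi'(q)$ is finite, upper semicontinuous, and at least $n(\alpha,\gamma)-1$. In any nonempty open set, $d$ is constant near a point where it is smallest. So $d$ is locally constant on an open dense set.

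Take $q$ in that set, and let $\Pi$ be a bounded projection onto the range of $\Phi'(q)$. By the implicit function theorem, the solutions $q'$ of $\Pi\Phi(q')=\Pi\Phi(q)$ near $q$ form a connected manifold $\mathcal Z$ of dimension $d(q)$.

The tangent space of $\mathcal Z$ at $q'$ is $\ker\Pi\Phi'(q')$. It contains $\ker\Phi'(q')$ and has the same dimension, so the two spaces are equal. Therefore $\Phi$ is constant on $\mathcal Z$, and $\mathcal Z$ is the fibre of $\Phi$ near $q$. ∎

### 5.3 Proof of Theorem 3.1 (ii)

Let $f(w):=m(2+w)$, and let $w_j$ be its zeros in $\operatorname{Re}w>0$. Since $\gamma<1$, it suffices to show that their number tends to infinity as $\varepsilon:=2-\alpha\downarrow0$.

The function $f$ is analytic on a neighbourhood of the closed half-plane. It satisfies $|f|\le1$ there, and $|f(w)|\sim c|w|^{-\beta}$ at infinity. So the Poisson–Jensen formula holds without a linear term:
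$$\log f(x)=\sum_j\log\left|\frac{x-w_j}{x+\bar w_j}\right|+\frac1\pi\int_{\mathbb R}\frac{x\log|f(it)|}{x^2+t^2}\,dt,\qquad x>0. \tag{5.1}$$
Both terms on the right are nonpositive.

Put $X:=\varepsilon^{-1/4}$. For small $\varepsilon$ we have $\varepsilon\le c_0\le2\varepsilon$, and always $P(y)\ge(y^\alpha-1)^2\ge(y-1)^2$. It follows that $\mathbb P(|\Lambda_0-2|>\varepsilon^{1/2})=O(\varepsilon^{1/2})$. Thus $X\log(\Lambda_0/2)\to0$ in probability, and
$$\sup\{|f(w)-2^{-2-w}|:\ \operatorname{Re}w\ge0,\ |w|\le X\}\to0. \tag{5.2}$$

On the other hand, $P\le4$ on $(0,1)$, so
$$f(X)\ge\frac{c_0}4\int_0^{1/X}(1+y)^{-2-X}y^{\beta-1}\,dy\ge\frac{\varepsilon}{CX}.$$
Hence $|\log f(X)|=o(X)$. Using (5.1) at $x=X$, we obtain
$$\int_{|t|>X}\frac{\big|\log|f(it)|\big|}{1+t^2}\,dt\le\frac{2\pi}{X}\,|\log f(X)|\to0. \tag{5.3}$$

Now take $x=1$ in (5.1). By (5.2) the left side tends to $-3\log2$. By (5.2) and (5.3) the integral term tends to $-2\log2$. Therefore
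$$\sum_j\log\left|\frac{1-w_j}{1+\bar w_j}\right|\to-\log2.$$
By (5.2), $\min_j|w_j|\to\infty$, so the terms of this sum tend to zero uniformly. Their number must tend to infinity. ∎

## 6 Proofs for the uniqueness results

### 6.1 Auxiliary results

**Lemma 6.1.** *Let $\alpha\le3/2$. Then $m$ has no zero in $\operatorname{Re}w\ge0$, and $L$ is invertible on $L^\infty$.*

*Proof.* The density of $\log\Lambda_0$ is $f(t)=c_0(1+y)y^{\alpha-2}/P(y)$, where $y=e^t-1$. We have
$$y\,\frac{d}{dy}\log f=\frac y{1+y}-(2-\alpha)-\frac{2\alpha y^\alpha(y^\alpha+\cos\pi\beta)}{P(y)}.$$
For $y\le1$ this is negative, because $2-\alpha\ge1/2$ and $\cos\pi\beta\ge0$. For $y\ge1$ it is negative because the last fraction is at least $\alpha$. Thus $f'<0$, and integration by parts gives
$$w\,m(w)=\int_0^\infty(1-e^{-wt})\,|f'(t)|\,dt. \tag{6.1}$$
The right side has positive real part when $\operatorname{Re}w\ge0$ and $w\ne0$. Since $m(0)=1$, the first claim follows.

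By Lemma 5.1, it remains to prove that $L$ is injective. If $Lh=0$, then $A_0h=A(-\mathcal Rh)$. So it suffices to show, for $h,g\in L^\infty$, that
$$A_0h=Ag\quad\Longrightarrow\quad\tfrac34\|h\|_\infty\le\big(\tfrac14+\tfrac3{2\pi}\big)\|g\|_\infty, \tag{6.2}$$
since $\frac14+\frac3{2\pi}<\frac34$.

Put $U(\tau):=h(e^{-\tau})$ and $V(\tau):=g(e^{-\tau})$ for $\tau\ge0$. We may assume that $U$ and $V$ have bounded continuous derivatives. Otherwise, apply $T_\kappa$ to $h$ and $g$, with smooth probability densities $\kappa$ concentrating at $1$, and pass to the limit.

With $\tilde p(t):=p(e^t-1)$, the hypothesis reads
$$\int_0^\infty U(\tau+t)e^{-t}f(t)\,dt=\int_0^\infty V(\tau+t)\tilde p(t)\,dt.$$
Apply $1-\partial_\tau$ and integrate by parts:
$$\int_0^\infty\big[U(\tau)-e^{-t}U(\tau+t)\big]|f'(t)|\,dt=\int_0^\infty V(\tau+t)\big(\tilde p(t)+\tilde p'(t)\big)\,dt. \tag{6.3}$$

The function $p(y)=c_0/(y^\alpha+y^{-\alpha}+2\cos\pi\beta)$ is unimodal, with maximum $\frac\alpha{2\pi}\tan\frac{\pi\beta}2\le\frac3{4\pi}$. Also $\int\tilde p=\beta/2\le1/4$ by (2.4). So the right side of (6.3) is at most $(\frac14+\frac3{2\pi})\|g\|_\infty$.

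After a change of sign, choose $\tau_j$ with $U(\tau_j)\to\|h\|_\infty$. The bracket in (6.3) is bounded in absolute value by $C\min(t,1)$, which is integrable against $|f'|$. By Fatou's lemma and (6.1), the lower limit of the left side along $\tau_j$ is at least $m(1)\|h\|_\infty$. As $m(1)=1-\beta/2\ge3/4$, this proves (6.2). ∎

### 6.2 Proof of Theorem 3.2

Isospectral potentials have the same mean, and subtracting it shifts both spectra equally. So in (i) and (ii) we assume that $\bar q_i=0$ and $\|q_i\|_\infty\le R$. Put $h:=q_1-q_2$.

(i) By Theorem 4.1, $(L+B(q_1,q_2))h=0$. For small $R$ this operator is invertible, by Lemmas 4.4 and 6.1.

(ii) Fix $R$. Constants below depend on $R$ but not on $\beta\le1/2$. Let $S_i(x):=\int_x^1q_i=-\int_0^xq_i$. Then
$$g_{n,\{0\}}(q_i)=A_0[q_iS_i^{n-1}]/(n-1)!.$$
Let $\Theta:=\alpha^{-1}y^\beta I^\beta y^{-\beta}$. This is a causal operator on $L^\infty$ of norm at most $\Gamma(1-\beta)\le2$. By Lemma 4.2, the terms with $J=\{0\}$ contribute
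$$\sum_{j\ge0}\frac{\Theta^jM[q_iS_i^j]}{j!}$$
to $F(q_i)$. By Lemmas 4.2 and 4.3, the other terms together have Lipschitz constant $O(\beta)$ on the ball of radius $R$. Moreover $M=c+O(\beta)$ with $c\ge1/2$. Hence $F(q_1)=F(q_2)$ gives
$$\sum_{j\ge0}\frac{\Theta^j[S_1^jh]}{j!}=-\sum_{j\ge1}\frac{\Theta^j[q_2(S_1^j-S_2^j)]}{j!}+O(\beta\|h\|_\infty). \tag{6.4}$$

The function $S_1$ is $R$-Lipschitz. The commutator of $\Theta$ with multiplication by $S_1$ therefore has norm at most
$$\frac R{\Gamma(\beta)}\sup_{y\le1}\int_0^y(y-x)^\beta x^{-\beta}\,dx=O(\beta).$$
It follows that $\|\Theta^jS_1^j-(\Theta S_1)^j\|\le j^2C^j\beta$. So the left side of (6.4) equals $\exp(\Theta S_1)h+O(\beta\|h\|_\infty)$.

Apply the causal operator $\exp(-\Theta S_1)$, whose norm is at most $e^{2R}$, and use $|S_1-S_2|(x)\le\int_0^x|h|$. With $h^*(y):=\|h\|_{L^\infty(0,y)}$ we find
$$h^*(y)\le C\int_0^yh^*(x)\,dx+C\beta\|h\|_\infty.$$
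Gronwall's inequality gives $\|h\|_\infty\le C'\beta\|h\|_\infty$. Thus $h=0$ when $\beta<1/C'$. As $R$ was arbitrary, (ii) follows.

(iii) For $q\in L^\infty$, the family $t\mapsto L^{-1}B(tq,tq)$ is entire, compact-valued, and zero at $t=0$. By the analytic Fredholm theorem, $F'(tq)$ is invertible for all $t$ outside a discrete set. So the open set on which $F'$ is invertible is dense. The inverse function theorem and Theorem 4.1 finish the proof. ∎

### 6.3 Proof of Theorem 3.3

If $\gamma>0$, decrease it to an admissible value. In either case $L$ is Fredholm on $\mathcal X_\gamma$.

Suppose that the claim fails for every $N$. Let $h_N$ be the difference of a corresponding pair of potentials, normalized to have norm one. By Theorem 4.1 and Lemma 4.4, the functions $Lh_N$ lie in a compact set. Since $L$ is Fredholm, a subsequence of $(h_N)$ converges in norm. The limit has norm one and all its moments vanish, which is impossible. ∎

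### 6.4 Proof of Theorem 3.4

For the second spectrum, replace $x$ by $1$ in (2.1) and $\overline Z_s$ by $Z_s$ in (2.2). Call the resulting characteristic function $\tilde\Delta_q$, and put $\tilde N_q(\rho):=\alpha e^{-\rho}\tilde\Delta_q(\rho^\alpha)$. Differentiating (2.3) shows that $\tilde N_q$ is given by (4.2) with $k_0+k_0'$ in place of $k_0$. As in Theorem 4.1, the two spectra determine $N_q$ and $\tilde N_q$.

We have $-k_0'(t)=\mathbb E[\Lambda_0e^{-t\Lambda_0}]$ with $\mathbb E\Lambda_0<\infty$. So $\tilde N_q-N_q$ consists of the terms of Section 4.2 with $0\in J$, with the opposite sign and with the law of $\Lambda_0$ replaced by $t\,\mathbb P(\Lambda_0\in dt)$. Thus
$$\tilde N_q-N_q=-k_0'+\eta\,\hat\sigma_q,$$
where the measure $\sigma_q$ has on $[0,1)$ the bounded density
$$A_*q+I^\beta H_*(q)=I^\beta y^{-\beta}\big(M_*q+y^\beta H_*(q)\big). \tag{6.5}$$
Here $H_*$ is the analogue of $H$. Up to a constant factor, its terms satisfy (4.4), and the compactness statement of Lemma 4.4 holds for $y^\beta H_*$. By (4.1), Lemma 6.1 and the Paley–Wiener theorem, $M_*$ has a bounded causal inverse on $L^\infty$.

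*Step 1: if $q=q'$ on $(0,b)$, then*
$$\tilde N_q/N_q-\tilde N_{q'}/N_{q'}=O(e^{-\rho b}),\qquad\rho\to+\infty. \tag{6.6}$$
Summing (4.2) from the right gives $N_q=1-k_0(\rho)+\eta\int_0^1(1-k_0(\rho x))\,qv\,dx$, where
$$v(x)=1-k(\rho(1-x))+\eta\int_x^1\big(1-k(\rho(y-x))\big)q(y)v(y)\,dy.$$
As $\rho\to\infty$, the function $v$ stays bounded and $\tau:=1+\eta\int_0^1qv\to1$. In terms of $w:=v/\tau$,
$$w(x)=1-\frac{k(\rho(1-x))}\tau-\eta\int_0^xqw\,dy-\eta\int_x^1k(\rho(y-x))\,qw\,dy,$$
$$\frac{N_q}\tau=1-\frac{k_0(\rho)}\tau-\eta\int_0^1k_0(\rho x)\,qw\,dx.$$
Let $w'$ and $\tau'$ correspond to $q'$, and put $E:=\sup_{x\le b}e^{\rho(b-x)}|w(x)-w'(x)|$. Since $0\le k(t)\le e^{-t}$, the equation for $w$ gives $E\le C+C\eta E$. So $E$ stays bounded.

The last display then gives $N_q/\tau-N_{q'}/\tau'=O(e^{-\rho b})$. The same holds for $\tilde N$, because $|k_0(t)+k_0'(t)|\le Ce^{-t}$. Taking ratios proves (6.6).

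*Step 2.* Suppose that $q_1\ne q_2$ have the same two spectra. Let $a\in[0,1)$ be the largest number such that $q_1=q_2$ a.e. on $(0,a)$. Take a small $\delta>0$ and put $b:=a+\delta$. Let $q'$ equal $q_2$ on $(0,b)$ and $q_1$ elsewhere. Then $h:=q_1-q'$ is nonzero and supported in $[a,b]$, so $\|h\|_1\le\delta\|h\|_\infty$.

Apply (6.6) to $q_2$ and $q'$, and use that $q_1$ and $q_2$ have the same $N$ and $\tilde N$. With (4.3) this yields
$$\hat\sigma_{q_1}-\hat\sigma_{q'}=\eta\,\hat\sigma_{q_1}N_{q_1}^{-1}(\hat\nu_{q_1}-\hat\nu_{q'})+O(\rho^\beta e^{-\rho b}).$$
By a Neumann series, $N_{q_1}^{-1}$ is, for large $\rho$, the transform of a locally finite signed measure $\xi$. A function whose Laplace transform is $O(\rho^\beta e^{-\rho b})$ vanishes a.e. on $(0,b)$; see [13, Appendix 2]. Using (6.5) and cancelling $I^\beta$, we get on $(0,b)$
$$M_*h=-y^\beta\big(H_*(q_1)-H_*(q')\big)+\alpha^{-1}y^\beta\,\sigma_{q_1}*\xi*(\nu_{q_1}-\nu_{q'}).$$

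The density of $\sigma_{q_1}$ is bounded on $(0,1)$. So by (4.4) the last term is uniformly $O(\delta\|h\|_\infty)$. The first term on the right, divided by $\|h\|_\infty$, lies in a fixed compact subset of $C[0,1]$, and its $L^1$ norm is $O(\delta)$ by (4.4). Its supremum norm therefore tends to zero with $\delta$.

Applying the causal inverse of $M_*$ gives $\|h\|_\infty\le o(1)\|h\|_\infty$ as $\delta\downarrow0$. This is a contradiction. ∎

## Appendix A. Proof of Lemma 4.2

For functions on $(0,\infty)$ put $\|g\|_*:=\int_0^\infty|g(y)|(1+y)^{\beta-1}dy$. Each of $A_0$, $A$, $A_*$ has the form
$$f\longmapsto\int_0^yf(x)\,x^{-1}g(y/x-1)\,dx,$$
with $g=p_0$, $g=p$ and $g=(1+y)p_0$ respectively.

Suppose that
$$g=I^\beta(b\delta_0+\varphi),\qquad\|\varphi\|_*<\infty. \tag{A.1}$$
By scaling, $y\mapsto x^{-1}g(y/x-1)$ is then $I^\beta$ applied to the measure $x^{-\beta}[b\delta_x+x^{-1}\varphi(y/x-1)\,dy]$. Integrating against $f(x)\,dx$ shows that the operator equals
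$$I^\beta y^{-\beta}(b+T_\kappa),\qquad\kappa(t)=t^{\beta-1}\varphi(t-1),\qquad\|\kappa\|_1=\|\varphi\|_*.$$
It remains to verify (A.1). We use two cases.

(a) Let $g$ be absolutely continuous with $g(0)=0$ and $g,g'\in L^1$, and extend it by zero to the left. Then (A.1) holds with $b=0$ and
$$\varphi(y)=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{g(y)-g(y-t)}{t^{1+\beta}}\,dt,$$
as Laplace transforms show. Translation to the right does not increase $\|\cdot\|_*$. Splitting the integral at $t=1$ therefore gives
$$\|\varphi\|_*\le\frac1{\Gamma(1-\beta)}\Big(2\|g\|_*+\frac\beta{1-\beta}\|g'\|_*\Big).$$

(b) Let $g_0(y):=c_0y^{\beta-1}e^{-y}$. Since $c_0\Gamma(\beta)=c$,
$$\theta^\beta\hat g_0(\theta)=c\Big(1-\frac1{1+\theta}\Big)^\beta=c-c\sum_{j\ge1}\frac{b_j}{(1+\theta)^j},\qquad0<b_j\le\frac\beta j,\quad\sum_jb_j=1.$$
So (A.1) holds with $b=c$ and $\varphi=-c\sum_jb_je_j$, where $e_j$ is the gamma density of shape $j$. Jensen's inequality gives $\|e_j\|_*\le(2/j)^{1-\beta}$. Hence $\|\varphi\|_*$ is finite, and it is $O(\beta)$ for $\beta\le1/2$.

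Case (a) applies to $p$, to $yp_0$ and to $p_0-g_0$. For the last of these, note that
$$\frac{p_0(y)-g_0(y)}{c_0}=y^\beta\,\frac{1-e^{-y}}y-y^{2\beta}\,\frac{y^\alpha+2\cos\pi\beta}{P(y)}. \tag{A.2}$$
Together with (b), this gives the three factorizations.

Finally let $\beta\le1/2$, so that $P(y)\ge1+y^{2\alpha}$. By (A.2), $(p_0-g_0)/c_0$ has uniformly bounded variation on $[0,1]$. On $[1,\infty)$, this function and its derivative are uniformly $O(y^{-3})$. The function $p/c_0$ is unimodal and at most $\min(1,y^{-\alpha})$. Thus $\|g\|_*+\|g'\|_*\le Cc_0$ for both $g=p$ and $g=p_0-g_0$. Since $c_0\le2\beta$, the bound on $\|K_0\|+\|K\|$ follows. ∎

## References

[1] F. Avram, J.-L. Pérez and K. Yamazaki. Spectrally negative Lévy processes with Parisian reflection below and classical reflection above. *Stochastic Process. Appl.* 128, 2018.

[2] G. Borg. Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe. *Acta Math.* 78, 1946.

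[3] G. Gripenberg, S.-O. Londen and O. Staffans. *Volterra Integral and Functional Equations.* Cambridge University Press, 1990.

[4] M. Ignatiev. On an inverse spectral problem for one integro-differential operator of fractional order. *J. Inverse Ill-Posed Probl.* 27, 2019.

[5] B. Jin and W. Rundell. An inverse Sturm–Liouville problem with a fractional derivative. *J. Comput. Phys.* 231, 2012.

[6] B. Jin and W. Rundell. A tutorial on inverse problems for anomalous diffusion processes. *Inverse Problems* 31, 035003, 2015.

[7] M. G. Krein. Integral equations on a half-line with kernel depending upon the difference of the arguments. *Uspekhi Mat. Nauk* 13(5), 1958.

[8] A. E. Kyprianou. *Fluctuations of Lévy Processes with Applications.* Second edition, Springer, 2014.

[9] B. Li and Z. Palmowski. Fluctuations of Omega-killed spectrally negative Lévy processes. *Stochastic Process. Appl.* 128, 2018.

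[10] R. Loeffen, J.-F. Renaud and X. Zhou. Occupation times of intervals until first passage times for spectrally negative Lévy processes. *Stochastic Process. Appl.* 124, 2014.

[11] M. M. Malamud. Similarity of Volterra operators and related questions of the theory of differential equations of fractional order. *Trans. Moscow Math. Soc.* 55, 1994.

[12] J. Pöschel and E. Trubowitz. *Inverse Spectral Theory.* Academic Press, 1987.

[13] B. Simon. A new approach to inverse spectral theory, I. Fundamental formalism. *Ann. of Math.* 150, 1999.
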